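\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Case}[2]{\noindent {\bf Case #1:} \emph{#2}}

\title{The number of colours needed for the shameful inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that every $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies $P_G(q+1)/(q+1)^n\ge P_G(q)/q^n$ for every integer $q\ge(2+o(1))\Delta/\log\Delta$, and that the constant $2$ is best possible. Here $P_G$ is the chromatic polynomial. This determines asymptotically how many colours are needed for the inequality behind the ``shameful conjecture'' of Bartels and Welsh. The inequality was previously known for $q\ge n-1$ and for $q$ of order at least $\Delta^{3/2}$. We also prove it for $q\ge2\Delta+4$, with no assumption that $\Delta$ is large. The proofs count extensions of precolourings.
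\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $q$, a \emph{$q$-colouring} of a graph $G$ is a map $V(G)\to\{1,\dots,q\}$ under which adjacent vertices have different images. The number of $q$-colourings is the value $P_G(q)$ of the \emph{chromatic polynomial} of $G$. If $G$ has $n$ vertices, then $P_G(q)/q^n$ is the probability that a uniformly random map $V(G)\to\{1,\dots,q\}$ is a colouring. One expects an extra colour to make this event more likely, that is,
\begin{equation}\label{eq:shameful}
   \frac{P_G(q+1)}{(q+1)^n}\ \ge\ \frac{P_G(q)}{q^n}.
\end{equation}
Equivalently, a random $(q+1)$-colouring of $G$ should use, on average, at least as many colours as a random $(q+1)$-colouring of the edgeless graph on $n$ vertices.

In 1995, Bartels and Welsh \cite{BW} conjectured that (\ref{eq:shameful}) holds when $q=n-1$. The statement looks obvious but resisted proof, and it became known as the \emph{shameful conjecture}. It implies that $P_G(n)\ge e\,P_G(n-1)$, and Seymour \cite{Se} came very close to this by obtaining the constant $685/252$. The conjecture was confirmed by Dong \cite{Do}, who proved (\ref{eq:shameful}) for all $q\ge n-1$.

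Some lower bound on $q$ is necessary. An example of McDiarmid (see \cite{Fa}) shows that (\ref{eq:shameful}) fails for $q=2$ and $G=K_{m,m}$ with $m\ge10$. Fadnavis \cite{Fa} discovered that a bound in terms of the maximum degree $\Delta$ is enough: the inequality holds when $q+1\ge36\Delta^{3/2}$, and it holds for every $q$ if $G$ is claw-free. Recently, Ning and Yang \cite{NY} reduced the constant $36$ to $10$. As far as we know, this is the best bound so far. We refer to \cite{KMS} for versions of (\ref{eq:shameful}) for list colouring and DP-colouring, and to \cite{ZD} for the related log-concavity inequality of Welsh.

These results leave open how many colours are really needed.

\begin{problem}\label{prob}
Determine the least integer $q^*(\Delta)$ such that $(\ref{eq:shameful})$ holds for every integer $q\ge q^*(\Delta)$ and every graph of maximum degree at most $\Delta$.
\end{problem}

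We solve this problem asymptotically. The answer is sublinear in $\Delta$, so the inequality remains true far into the range where partial colourings need not extend. All logarithms are natural.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $q_0$ such that the following hold for each integer $q\ge q_0$.
\begin{itemize}
\item[\rm(a)] Every graph of maximum degree at most $(\frac12-\eps)\,q\log q$ satisfies $(\ref{eq:shameful})$.
\item[\rm(b)] If $q$ is even, then some bipartite graph of maximum degree at most $(\frac12+\eps)\,q\log q$ does not satisfy $(\ref{eq:shameful})$.
\end{itemize}
Consequently, $q^*(\Delta)=(2+o(1))\,\Delta/\log\Delta$ as $\Delta\to\infty$.
\end{thm}

In particular, for integer $q$ the condition $q\ge n-1$ in Dong's theorem can be relaxed to $q\ge(2+o(1))\,n/\log n$. We show in the last section that this order of magnitude is also optimal. A part of our argument gives an explicit bound which improves those of \cite{Fa,NY} at integer points for every value of $\Delta$.

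\begin{thm}\label{thm:explicit}
Every graph of maximum degree at most $\Delta$ satisfies $(\ref{eq:shameful})$ for every integer $q\ge2\Delta+4$.
\end{thm}

Our approach comes from the work of Knox and Mohar \cite{KM} on Tomescu's conjecture. They colour most of a graph, regard the extensions to the remaining vertices as list colourings, and estimate the number of extensions from the way in which the lists overlap. On bipartite graphs they compare different lists by swapping colours on Kempe components. They use these ideas for upper bounds, and we use them for lower bounds. The part that we leave uncoloured is the class of the new colour, and counting extensions to it reduces (\ref{eq:shameful}) to an estimate on a weighted count of independent sets. We give two such estimates. The first gains when the lists of adjacent vertices overlap. The second loses at most the same amount, but gains at every vertex whose list is short. A suitable average of the two proves Theorem~\ref{thm:main}(a). The Kempe swap supplies the lower bound on $P_G(q)$ in part~(b).

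\section{Preliminaries}

Graphs are finite and simple. We write $n=|G|$ for the order of $G$ and $e(G)$ for its number of edges. The degree, neighbourhood and closed neighbourhood of a vertex $v$ are denoted by $d(v)$, $N(v)$ and $N[v]$, and $[q]=\{1,\dots,q\}$.

We write $H(\cdot)$ for entropy, and $h(x)=-x\log x-(1-x)\log(1-x)$, where $0\log0=0$. Two standard inequalities will be used. The first is
\begin{equation}\label{eq:xlogx}
   x\log(x/y)\ge x-y\qquad(x\ge0,\ y>0).
\end{equation}
The second follows from Jensen's inequality: if $Y$ is a random element of a finite set $\Omega$ and $w$ is a positive function on $\Omega$, then
\begin{equation}\label{eq:gibbs}
   \log\sum_{\omega\in\Omega}w(\omega)\ \ge\ H(Y)+\E\log w(Y).
\end{equation}

Let $\psi(1)=\log2$, and let $\psi(x)=(x-1)\log\frac{x}{x-1}$ for real $x\ge2$. Thus $\psi(\ell+1)=\ell\log(1+1/\ell)$ for every positive integer $\ell$.

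\begin{lemma}\label{lem:psi}
The function $\psi$ is non-decreasing, and $0<1-\psi(\ell)\le\min\{1-\log2,\,1/\ell\}$ for every positive integer $\ell$. Moreover, $\psi'(x)\le\frac1{2x(x-1)}$ for $x\ge2$.
\end{lemma}

\begin{proof}
We have $\psi(1)=\psi(2)=\log 2$. For $x\ge2$, expanding the logarithm gives
$$
  \psi(x)=1-\sum_{i\ge1}\frac{1}{i(i+1)x^i}
  \qquad\text{and}\qquad
  \psi'(x)=\sum_{i\ge1}\frac1{(i+1)x^{i+1}}.
$$
All the statements follow from these two series.
\end{proof}

For a positive function $\mu$ on $V(G)$, let
$$
   Z_G(\mu)=\sum_I\prod_{v\in I}\mu(v),
$$
where $I$ runs over all independent sets of $G$, including the empty set. The next lemma is a weak form of a bound of Lee and Seo \cite{LS}, which extends one of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. The weak form has a short proof by the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}.

\begin{lemma}\label{lem:hardcore}
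If $D$ is a real number such that $d(v)+1\le D$ for every $v\in V(G)$, then
$$
   \log Z_G(\mu)\ge\frac{9}{10D}\sum_{v\in V(G)}\log\Bigl(1+\frac{D\mu(v)}9\Bigr).
$$
\end{lemma}

\begin{proof}
Let $0<x\le1$. Choose an independent set $I$ with probability proportional to $\prod_{v\in I}x\mu(v)$, and let $\rho_v=\Pr(v\in I)$. Since $\rho_v=x\mu(v)\Pr(I\cap N[v]=\emptyset)$, the union bound gives
$$
   1\le\frac{\rho_v}{x\mu(v)}+\sum_{w\in N[v]}\rho_w .
$$
Multiply this by $y_v=x\mu(v)/(9+Dx\mu(v))$ and sum over $v$. As $y_v\le x\mu(v)/9$ and $y_v\le1/D$, we obtain $\sum_v y_v\le\frac{10}{9}\sum_v\rho_v$. Hence
$$
   \frac{d}{dx}\log Z_G(x\mu)=\frac1x\sum_v\rho_v\ge\frac9{10}\sum_v\frac{\mu(v)}{9+Dx\mu(v)},
$$
and it remains to integrate from $0$ to $1$.
\end{proof}

\section{Lists and extensions}

The inequality (\ref{eq:shameful}) is trivial if $P_G(q)=0$, and it is not affected by deleting isolated vertices. Up to and including Lemma~\ref{lem:overlap}, we therefore assume that $G$ is $q$-colourable, has no isolated vertices, and has maximum degree at most $\Delta$. Let $R=P_G(q+1)/P_G(q)$. Then (\ref{eq:shameful}) is equivalent to
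\begin{equation}\label{eq:goal}
   q\log R\ge n\,\psi(q+1).
\end{equation}

Given a $q$-colouring $c$, the \emph{list} of a vertex $v$ is the set $L_c(v)=[q]\sm c(N(v))$. It contains $c(v)$, and it depends only on the colours of the neighbours of $v$. Let
$$
  \ell_c(v)=|L_c(v)|\qquad\text{and}\qquad\lambda_c(v)=1/\ell_c(v).
$$
Note that $\max\{1,q-d(v)\}\le\ell_c(v)\le q-1$. In expectations, $c$ is a uniformly random $q$-colouring of $G$.

\begin{lemma}\label{lem:extension}
$\log R\ge\E\log Z_G(\lambda_c)$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set. For every $q$-colouring $c$, the restriction of $c$ to $G-I$ has exactly $\prod_{v\in I}\ell_c(v)$ extensions to $G$, and all of them give the same lists to the vertices of $I$. Therefore $\sum_c\prod_{v\in I}\lambda_c(v)$ is the number of $q$-colourings of $G-I$ that extend to $G$, which is at most $P_{G-I}(q)$. By classifying the $(q+1)$-colourings according to the class of colour $q+1$, we get
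$$
   P_G(q+1)=\sum_I P_{G-I}(q)\ge\sum_c Z_G(\lambda_c).
$$
So $R\ge\E Z_G(\lambda_c)$, and the lemma follows from Jensen's inequality.
\end{proof}

Fix a linear order $<$ on $V(G)$. For a vertex $v$ and a colour $j$, let
$$
  s_c(v,j)=\sum_{\substack{w\in N(v)\\ j\in L_c(w)}}\lambda_c(w)
  \qquad\text{and}\qquad
  t_c(v,j)=\sum_{\substack{w\in N(v),\ w>v\\ j\in L_c(w)}}\lambda_c(w).
$$
Each neighbour of $v$ contributes a total of $1$ to the numbers $s_c(v,j)$, so
\begin{equation}\label{eq:sum s}
   \sum_{j\in[q]}s_c(v,j)=d(v).
\end{equation}
We measure the overlap between the lists of adjacent vertices by
$$
   M_c=\sum_{v\in V(G)}\lambda_c(v)\sum_{j\in L_c(v)}\log\bigl(1+t_c(v,j)\bigr).
$$

For our first estimate, we let the new colour imitate an old one. Without the term $M_c$, the argument is akin to the modified logarithmic Sobolev inequality for Poisson measures \cite{Wu}.

\begin{proposition}\label{prop:first}
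$\displaystyle q\log R\ge\E\Bigl[\,\sum_{v}\psi(\ell_c(v))+M_c\Bigr]$.
\end{proposition}

\begin{proof}
Along with the random colouring $c$, toss an independent fair coin for each vertex. Let $I$ be the set of vertices $v$ such that $c(v)=1$ and either $\ell_c(v)\ge2$ or the coin of $v$ shows heads. Then $I$ is a random independent set, and $\Pr(v\in I)\le1/q$ for every $v$. For each fixed colouring $c'$, (\ref{eq:gibbs}) gives
$$
   \log Z_G(\lambda_{c'})\ge H(I)-\frac1q\sum_v\log\ell_{c'}(v).
$$
Averaging over $c'$ and applying Lemma~\ref{lem:extension}, we obtain
\begin{equation}\label{eq:first1}
   q\log R\ge qH(I)-\sum_v\E\log\ell_c(v).
\end{equation}

Let $\xi_v$ be the indicator of $v\in I$, and let $\xi_{<v}=(\xi_u)_{u<v}$. By the chain rule, $H(I)=\sum_vH(\xi_v\mid\xi_{<v})$. We fix $v$ and estimate the corresponding term. Let $p=\Pr(\xi_v=1\mid\xi_{<v})$, let $t=t_c(v,1)$, and let
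$$
  \eta=\begin{cases}1/\max\{\ell_c(v),2\},&\text{if }1\in L_c(v);\\ 0,&\text{otherwise.}\end{cases}
$$

We first check that $\eta$ is the conditional probability of $\xi_v=1$ given $\xi_{<v}$ and the restriction of $c$ to $G-v$. This is clear if $1\notin L_c(v)$. Otherwise, no vertex of colour $1$ is adjacent to $v$, so the lists of such vertices do not depend on $c(v)$. Then $\xi_{<v}$ is determined by the colours and coins of the vertices other than $v$. Given all of these, $c(v)$ is uniform on $L_c(v)$ and the coin of $v$ is independent of it, as required.

In particular, $p=\E[\eta\mid\xi_{<v}]$. So $p\le\frac12$, and $p>0$ whenever $\eta>0$. We also obtain
$$
  H(\xi_v\mid\xi_{<v})=\E\bigl[-\eta\log p-(1-\eta)\log(1-p)\bigr]=\E h(\eta)+\E K,
$$
where
$$
  K=\eta\log\frac\eta p+(1-\eta)\log\frac{1-\eta}{1-p}.
$$
By (\ref{eq:xlogx}), the second term of $K$ is at least $p-\eta$. If $\eta>0$, then (\ref{eq:xlogx}) with $y=(1+t)p$ shows that the first term is at least $\eta\log(1+t)+\eta-(1+t)p$. Thus
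\begin{equation}\label{eq:first2}
   K\ge\begin{cases}\eta\log(1+t)-tp,&\text{if }\eta>0;\\ p,&\text{if }\eta=0.\end{cases}
\end{equation}

We claim that, for every fixed outcome of the coins,
\begin{equation}\label{eq:first3}
   \sum_{c\,:\,\eta>0}tp\ \le\sum_{c\,:\,\eta=0}p.
\end{equation}
The left-hand side is the sum of $\lambda_c(w)\,p(c)$ over all pairs $(c,w)$ such that $w\in N(v)$, $w>v$ and $1\in L_c(v)\cap L_c(w)$. For such a pair, let $c^*$ be the colouring obtained from $c$ by recolouring $w$ with colour $1$. The other vertices of colour $1$ are not adjacent to $w$, so their lists do not change. Hence $\xi_{<v}$ does not change, and $p(c^*)=p(c)$. In $c^*$, the vertex $w$ is the only neighbour of $v$ with colour $1$. So $\eta=0$ for $c^*$, and $c^*$ determines $w$. Finally, $L_{c^*}(w)=L_c(w)$, so each $c^*$ arises from fewer than $\ell_{c^*}(w)$ pairs, and each of these has $\lambda_c(w)=1/\ell_{c^*}(w)$. This proves (\ref{eq:first3}).

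By (\ref{eq:first2}) and (\ref{eq:first3}),
$$
   H(\xi_v\mid\xi_{<v})\ge\E\bigl[h(\eta)+\eta\log(1+t)\bigr].
$$
If $L_c(v)=\{1\}$, then $c(v)=1$ and $t=0$. So $\eta\log(1+t)=\lambda_c(v)\log(1+t)$ whenever $1\in L_c(v)$. Also, $\ell\,h(1/\max\{\ell,2\})=\log\ell+\psi(\ell)$ for every positive integer $\ell$. Since the distribution of $c$ is invariant under permutations of the colours, we may replace colour $1$ by any colour $j$ in the last expectation. Summing over $j$ gives
$$
  qH(\xi_v\mid\xi_{<v})\ge\E\Bigl[\log\ell_c(v)+\psi(\ell_c(v))+\lambda_c(v)\sum_{j\in L_c(v)}\log\bigl(1+t_c(v,j)\bigr)\Bigr].
$$
We now sum over $v$ and substitute in (\ref{eq:first1}).
\end{proof}

For the second estimate, we split the vertices according to whether their lists contain a given colour. Let $D\ge\Delta+1$ be a real number, and define
$$
  \Gamma_c(v)=\frac{9(q-\ell_c(v))}{10D}\,
  \log\Bigl(1+\frac{D}{9\ell_c(v)}\,e^{-\Delta/(q-\ell_c(v))}\Bigr).
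$$

\begin{proposition}\label{prop:second}
$\displaystyle q\log R\ge\E\Bigl[\,\sum_{v}\psi(\ell_c(v))-M_c+\sum_v\Gamma_c(v)\Bigr]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extension}, it suffices to show that $q\log Z_G(\lambda_c)$ is at least the expression in brackets for every colouring $c$. We fix $c$ and omit it from the notation. For $W\subseteq V(G)$, we write $Z(W)=Z_{G[W]}(\lambda)$.

Let $j$ be a colour and let $U=\{v: j\in L(v)\}$. For $v\in U$, let $b(v)=e^{-t(v,j)}\log(1+\lambda(v))$. We claim that
\begin{equation}\label{eq:second1}
   \log Z(W)\ge\sum_{v\in W}b(v)\qquad\text{for every }W\subseteq U.
\end{equation}
Indeed, let $v$ be the least vertex of $W$ and let $W'=W\sm\{v\}$. Then
$$
  Z(W')\le Z(W'\sm N(v))\prod_{w\in W'\cap N(v)}(1+\lambda(w))\le e^{t(v,j)}Z(W'\sm N(v)).
$$
Since $Z(W)=Z(W')+\lambda(v)Z(W'\sm N(v))$, we get $Z(W)/Z(W')\ge1+\lambda(v)e^{-t(v,j)}\ge e^{b(v)}$, where the last step is Bernoulli's inequality. Now (\ref{eq:second1}) follows by induction.

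Let $B=\sum_{v\in U}b(v)$, and let $J$ be an independent set of $G-U$. As $b(w)\le\lambda(w)$, (\ref{eq:second1}) implies that $\log Z(U\sm N(J))\ge B-\sum_{v\in J}s(v,j)$. Summing over $J$, we obtain
$$
  Z_G(\lambda)=\sum_J Z(U\sm N(J))\prod_{v\in J}\lambda(v)\ \ge\ e^B\,Z_{G-U}(\mu),
  \qquad\text{where }\mu(v)=\lambda(v)e^{-s(v,j)}.
$$
Since $1-e^{-t}\le\log(1+t)$ for $t\ge0$, we have $b(v)\ge\log(1+\lambda(v))-\lambda(v)\log(1+t(v,j))$. We apply Lemma~\ref{lem:hardcore} to $G-U$ and then sum over all colours $j$. This yields
$$
  q\log Z_G(\lambda)\ge\sum_v\psi(\ell(v)+1)-M+\frac9{10D}\sum_v\sum_{j\notin L(v)}\log\Bigl(1+\frac{D}{9\ell(v)}\,e^{-s(v,j)}\Bigr).
$$
For $y>0$, the function $s\mapsto\log(1+ye^{-s})$ is convex and decreasing. By (\ref{eq:sum s}), the average of $s(v,j)$ over the colours $j\notin L(v)$ is at most $\Delta/(q-\ell(v))$. So the last term is at least $\sum_v\Gamma(v)$. The proof is completed by noting that $\psi(\ell(v)+1)\ge\psi(\ell(v))$.
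\end{proof}

To deduce (\ref{eq:goal}) from these propositions, we have to cover the \emph{deficit} of each vertex,
$$
   \delta_c(v)=\psi(q+1)-\psi(\ell_c(v)).
$$
The next lemma will do this for vertices with long lists.

\begin{lemma}\label{lem:overlap}
Let $c$ be a $q$-colouring, let $b$ be a real number with $\max\{2,q/2\}\le b\le q$, and let $W=\{v:\ell_c(v)\ge b\}$. Then
$$
  \delta_c(v)\le\frac{d(v)}{b(b-1)}\quad\text{for every }v\in W,
  \qquad\text{and}\qquad
  M_c\ge\frac{2b-q}{b(b+\Delta)}\,e(G[W]).
$$
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:psi}, because $q+1-\ell_c(v)\le d(v)+1\le2d(v)$.

For the second, let $t'$ be the part of the sum $t_c(v,j)$ that comes from neighbours in $W$. Then $t'\le\Delta/b$, and so $\log(1+t_c(v,j))\ge t'/(1+t')\ge bt'/(b+\Delta)$. Keeping only the vertices $v\in W$ in the definition of $M_c$, we get
$$
  M_c\ge\frac{b}{b+\Delta}\sum_{vw\in E(G[W])}\frac{|L_c(v)\cap L_c(w)|}{\ell_c(v)\ell_c(w)}.
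$$
Here $|L_c(v)\cap L_c(w)|\ge\ell_c(v)+\ell_c(w)-q$. The function $(x+y-q)/(xy)$ is non-decreasing in each variable for $0<x,y\le q$. Hence every term of the sum is at least $(2b-q)/b^2$.
\end{proof}

We now turn to bipartite graphs. The following inequality is due to Csikv\'ari and Lin \cite{CL}. Its proof is the compression argument of \cite[Section~3]{KM} in the case when two vertices have lists of size one.

\begin{lemma}\label{lem:kempe}
If $F$ is bipartite and $k\ge2$, then $P_F(k)\ge k^{|F|}(1-1/k)^{e(F)}$.
\end{lemma}

\begin{proof}
Let $uv\in E(F)$ and let $i,j$ be distinct colours. Consider a $k$-colouring of $F-uv$ in which $u$ and $v$ both have colour $i$. Any path from $u$ to $v$ has odd length, so these vertices lie in different components of the subgraph induced by the colours $i$ and $j$. Swapping $i$ and $j$ on the component of $v$ gives a colouring in which $u$ has colour $i$ and $v$ has colour $j$, and this operation is injective. Thus $u$ and $v$ have the same colour in at most a fraction $1/k$ of the colourings of $F-uv$. Hence $P_F(k)\ge(1-1/k)P_{F-uv}(k)$, and the lemma follows by induction on $e(F)$.
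\end{proof}

\begin{cor}\label{cor:bipartite}
Let $G$ be a bipartite graph of maximum degree at most $d$, let $k\ge2$, and let $x=e^{-d/(k-1)}$. Then $\frac1n\log P_G(2k)\ge\log k+x-x^2$.
\end{cor}

\begin{proof}
For $S\subseteq V(G)$, let $m(S)=e(G[S])+e(G-S)$. We classify the colourings by the set $S$ of vertices whose colours are in $[k]$. By Lemma~\ref{lem:kempe} and the inequality $1-1/k\ge e^{-1/(k-1)}$,
$$
  P_G(2k)=\sum_S P_{G[S]}(k)P_{G-S}(k)\ge k^n\sum_S e^{-m(S)/(k-1)}.
$$
Let $S$ be the symmetric difference of one class of the bipartition and a random set that contains each vertex independently with probability $x$. Then $H(S)=nh(x)$ and $\E\,m(S)=2x(1-x)e(G)\le xdn$. By (\ref{eq:gibbs}), the logarithm of the last sum is at least
$$
  nh(x)-\frac{xdn}{k-1}=-n(1-x)\log(1-x)\ge n(x-x^2).\qedhere
$$
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:explicit}}

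In proving the positive statements, we keep the assumptions on $G$ made at the start of the previous section. The explicit bound needs only the first of the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $c$ be a $q$-colouring and let $b=q-\Delta$, so that $b\ge q/2+2$. Every list has size at least $b$. By Lemma~\ref{lem:overlap},
$$
  \sum_v\delta_c(v)\le\frac{2e(G)}{b(b-1)}\le\frac{4e(G)}{bq}\le\frac{q-2\Delta}{bq}\,e(G)\le M_c.
$$
Now (\ref{eq:goal}) follows from Proposition~\ref{prop:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
We may assume that $\eps\le1/20$. Throughout the proof, $q$ is sufficiently large in terms of $\eps$. Let $\Delta=\lfloor(\frac12-\eps)q\log q\rfloor$ and $D=\frac12q\log q\ge\Delta+1$. Taking $\frac35$ of the inequality in Proposition~\ref{prop:first} and $\frac25$ of the one in Proposition~\ref{prop:second}, we see that (\ref{eq:goal}) holds provided that every $q$-colouring $c$ satisfies
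\begin{equation}\label{eq:cover}
   \sum_v\delta_c(v)\le\frac15M_c+\frac25\sum_v\Gamma_c(v).
\end{equation}

Fix $c$ and let $b=(1+\eps)q/2$. Call a vertex $v$ \emph{loose} if $\ell_c(v)\ge b$, and \emph{tight} otherwise. Let $m$ be the number of edges whose ends are both loose, and let $T$ be the set of tight vertices. The degrees of the loose vertices sum to at most $2m+\Delta|T|$, and $b(b-1)\ge q^2/4$. By Lemma~\ref{lem:overlap},
$$
  \sum_{v\notin T}\delta_c(v)\le\frac{8m}{q^2}+\frac{2\log q}{q}\,|T|
  \qquad\text{and}\qquad
  \frac15M_c\ge\frac{\eps m}{5(q+\Delta)}\ge\frac{8m}{q^2}.
$$
Since $\Gamma_c$ is non-negative, (\ref{eq:cover}) is a consequence of the following claim.

\begin{claim}
Every tight vertex $v$ satisfies $\frac25\Gamma_c(v)\ge\delta_c(v)+2(\log q)/q$.
\end{claim}

To prove the claim, let $\ell=\ell_c(v)$. Substituting the value of $D$ and using $\log q\ge18$, we obtain
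\begin{equation}\label{eq:gain}
  \frac25\Gamma_c(v)\ge\frac{0.72\,(1-\ell/q)}{\log q}\,\log\Bigl(1+\frac q\ell\,e^{-\Delta/(q-\ell)}\Bigr).
\end{equation}
By Lemma~\ref{lem:psi}, $\delta_c(v)\le\min\{1-\log2,\,1/\ell\}$.

\medskip

\Case{1}{$\ell\le q^{1/20}$.}

Here $q-\ell\ge(1-2\eps)q$, so $\Delta/(q-\ell)\le\frac12\log q$. The argument of the last logarithm in (\ref{eq:gain}) is thus at least $q^{9/20}$. It follows that $\frac25\Gamma_c(v)\ge0.324\,(1-q^{-19/20})$. This is enough, because $1-\log2<0.307$.

\medskip

\Case{2}{$\ell>q^{1/20}$.}

Since $v$ is tight, $q-\ell>(1-\eps)q/2\ge0.475\,q$. Therefore
$$
  \frac{\Delta}{q-\ell}\le\frac{1-2\eps}{1-\eps}\log q\le(1-\eps)\log q.
$$
So the argument of the last logarithm in (\ref{eq:gain}) is at least $1+q^\eps/\ell$. As $q^\eps/\ell<1$, this logarithm is at least $q^\eps/(2\ell)$. Hence
$$
  \frac25\Gamma_c(v)\ge\frac{q^\eps}{6\,\ell\log q}\ge\frac{1+2\log q}{\ell}\ge\delta_c(v)+\frac{2\log q}q .
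$$
This proves the claim, and with it part (a).
\end{proof}

The examples for part (b) use the same parity effect as McDiarmid's: an odd number of colours cannot be shared equally between the two sides of a bipartite graph. In a complete bipartite graph with degrees of order $q\log q$, this effect is outweighed by the number of ways to divide the colours. We avoid this by taking a large random bipartite graph. The first-moment calculation below is of a standard kind; see Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} for a much more detailed study of such graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b)}]
Let $q=2k$ be large, and let
$$
  Q=q+1,\qquad r=\frac Q2,\qquad d=\lfloor(\tfrac12+\eps)q\log q\rfloor,\qquad \zeta=\frac dr,\qquad \gamma=e^{-\zeta}.
$$
Asymptotic notation refers to $q\to\infty$ with $\eps$ fixed. We have $\zeta=(1+2\eps)\log q+o(1)$, so $\gamma=(1+o(1))\,q^{-1-2\eps}$. In particular, both $\gamma(\log q)/q$ and $\zeta^2\gamma^2$ are $o(q^{-2})$.

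Since $d/(k-1)=\zeta+O((\log q)/q)$, Corollary~\ref{cor:bipartite} shows that every bipartite graph $G$ of maximum degree at most $d$ satisfies
\begin{equation}\label{eq:even}
   \frac1n\log\frac{P_G(q)}{q^n}\ge-\log2+\gamma-o(q^{-2}),
\end{equation}
where the error term does not depend on $G$.

Now take two disjoint sets of $N$ vertices each, and let $G$ be the union of $d$ independent uniformly random perfect matchings between them, with parallel edges merged. Then $G$ is bipartite, $n=2N$, and the maximum degree is at most $d$. Consider a map $V(G)\to[Q]$, and let the probability vectors $\alpha$ and $\beta$ give the frequencies of the colours on the two sides. Write $\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i$.

The probability that one random matching has no monochromatic edge is at most $(N+1)^{2Q}e^{-N\langle\alpha,\beta\rangle}$. To see this, sample $N$ independent pairs of colours from the product distribution $\alpha\times\beta$. The probability that no pair consists of equal colours is $(1-\langle\alpha,\beta\rangle)^N$. The probability that the two coordinates have frequencies exactly $\alpha$ and $\beta$ is at least $(N+1)^{-2Q}$, as this is the most likely of at most $(N+1)^{2Q}$ outcomes. Conditioned on this event, the pairs are distributed as the pairs of colours on the edges of a random matching, listed in random order.

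At most $e^{N(H(\alpha)+H(\beta))}$ maps have frequencies $\alpha$ and $\beta$. Therefore
\begin{equation}\label{eq:moment}
  \E P_G(Q)\le(N+1)^{2Q(d+1)}e^{n\Phi},
  \qquad\text{where}\quad
  \Phi=\frac12\max_{\alpha,\beta}\bigl(H(\alpha)+H(\beta)-d\langle\alpha,\beta\rangle\bigr).
\end{equation}

To estimate $\Phi$, put $u_i=r\alpha_i$ and $v_i=r\beta_i$, and let
$$
  \phi(u)=u-u\log u\qquad\text{and}\qquad f(u,v)=\phi(u)+\phi(v)-\zeta uv.
$$
Since $\sum_iu_i=\sum_iv_i=r$, we have
\begin{equation}\label{eq:Phi}
  H(\alpha)+H(\beta)-d\langle\alpha,\beta\rangle=2\log r-2+\frac1r\sum_{i\in[Q]}f(u_i,v_i).
\end{equation}
Let $\gamma_1=e^{-\zeta(1-1/Q)}$ and $\gamma_2=\gamma_1+2\zeta^2\gamma_1^2$. Note that $\gamma_2=\gamma+o(q^{-2})$.

\begin{claim}\label{claim:f}
If\/ $0\le\tau\le1/Q$ and $0\le v\le u$, then $f(u,v)\le e^{-\tau}+\tau u+\gamma_2$.
\end{claim}

If $u\le\frac1{10}$, then $f(u,v)\le2\phi(\frac1{10})<0.7<e^{-\tau}$, because $\phi$ increases on $[0,1]$. So suppose that $u>\frac1{10}$. For $\sigma\ge0$, the function $\phi(y)-\sigma y$ attains its maximum $e^{-\sigma}$ at $y=e^{-\sigma}$, and its second derivative is at most $-1$ on $(0,1]$. With $w=\max\{e^{-\tau}-u,\,0\}$, this gives
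$$
  \phi(v)-\zeta uv\le e^{-\zeta u}\qquad\text{and}\qquad\phi(u)-\tau u\le e^{-\tau}-\tfrac12w^2.
$$
It thus suffices to show that $e^{-\zeta u}-\frac12w^2\le\gamma_2$. If $w>1/\zeta$, then $e^{-\zeta u}\le e^{-\zeta/10}\le1/(2\zeta^2)<\frac12w^2$. If $w\le1/\zeta$, then we use $u\ge1-1/Q-w$ to obtain
$$
  e^{-\zeta u}-\tfrac12w^2\le\gamma_1e^{\zeta w}-\tfrac12w^2\le\gamma_1(1+2\zeta w)-\tfrac12w^2\le\gamma_2 .
$$
This proves the claim.

\medskip

As $Q=2k+1$, we may assume by symmetry that $u_i\ge v_i$ for at least $k+1=r+\frac12$ colours $i$. We apply Claim~\ref{claim:f} with $\tau=1/Q=1/(2r)$ to exactly $k+1$ of these colours. To each of the other $k$ colours we apply it with $\tau=0$, exchanging $u_i$ and $v_i$ if necessary. Using $\sum_iu_i=r$ and $e^{-\tau}\le1-\tau+\tau^2/2$, we get
\begin{align*}
  \sum_{i\in[Q]}f(u_i,v_i)&\le Q(1+\gamma_2)-(r+\tfrac12)(\tau-\tfrac12\tau^2)+\tau r\\
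  &=2r(1+\gamma_2)-\frac1{8r}+\frac1{16r^2}\ \le\ 2r(1+\gamma_2)-\frac1{10r}.
\end{align*}
By (\ref{eq:Phi}), $\Phi\le\log r+\gamma_2-1/(5Q^2)$. If $N$ is large enough in terms of $q$, then (\ref{eq:moment}) shows that some outcome $G$ satisfies
$$
  \frac1n\log\frac{P_G(Q)}{Q^n}\le-\log2+\gamma-\frac1{6Q^2}+o(q^{-2}).
$$
For large $q$, this is less than the right-hand side of (\ref{eq:even}). Hence $G$ does not satisfy (\ref{eq:shameful}), which proves part (b).

Finally, fix $0<\kappa<2$ and let $\Delta$ be large. If $q\ge(2+\kappa)\Delta/\log\Delta$, then $\Delta\le(\frac12-\eps)q\log q$ for some $\eps=\eps(\kappa)>0$, and part (a) applies. If $q$ is the largest even integer below $(2-\kappa)\Delta/\log\Delta$, then $\Delta\ge(\frac12+\eps)q\log q$ for some $\eps=\eps(\kappa)>0$, and part (b) applies. Thus $q^*(\Delta)=(2+o(1))\Delta/\log\Delta$, and the proof of Theorem~\ref{thm:main} is complete.
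\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} gives the threshold for (\ref{eq:shameful}) in terms of the maximum degree. In terms of the order, it shows that $(2+o(1))\,n/\log n$ colours are enough, and only the constant is in doubt. Indeed, let $G$ be the complete $q$-partite graph whose parts have size $m=\lceil7\log q\rceil$, where $q\ge24$. In a $(q+1)$-colouring of $G$, at most one part receives two colours, so
$$
  \frac{P_G(q+1)}{P_G(q)}=(q+1)\bigl(1+q(2^{m-1}-1)\bigr)\le q^2\,2^m<e^{m(1-1/(2q))}\le\Bigl(1+\frac1q\Bigr)^{qm}.
$$
Thus (\ref{eq:shameful}) fails for a graph with $n=qm$ vertices and $q=(\frac17+o(1))\,n/\log n$. We do not know the best constant in this version of the problem. The same example shows that the degree bound in Theorem~\ref{thm:main}(a) has the right order for odd $q$ as well, although we proved the constant $\frac12$ to be sharp only for even $q$.

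Our arguments count colourings, so they apply only to integers $q$. The results of Dong \cite{Do} and of Ning and Yang \cite{NY} also h
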